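\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{The Minkowski problem in cones: existence and optimal stability under mass transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Sd}{{\mathbb S}^{d-1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\D}{{\rm d}}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Let $C\subset\R^d$ be a pointed convex cone. Schneider showed that every finite measure on the unit vectors interior to the polar cone is the surface area measure of a convex set asymptotic to $C$. He also proved H\"older stability with exponent $1/d$, for measures of bounded mass supported in a fixed compact set. We show that every measure, finite or not, at finite Kantorovich--Rubinstein distance from the surface area measure of a $C$-asymptotic set is again such a surface area measure. The solution depends H\"older continuously on the measure, with the optimal exponent $1/(d-1)$ and with a constant that depends only on the cone. No assumption on supports or total masses is needed.
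\end{abstract}

\section{Introduction}\label{sec1}

By theorems going back to Minkowski, a convex body with interior points is determined up to a translation by its surface area measure, and the measures that occur can be described explicitly. Stability versions estimate the distance of two bodies by a distance of their measures; see \cite[Chap.~8]{Sch14}. The present paper treats existence and stability for unbounded convex sets with a prescribed asymptotic cone. Both will be derived from one inequality.

We work in $\R^d$, $d\ge2$, and write $\langle\cdot\,,\cdot\rangle$, $\|\cdot\|$, $o$, $\Sd$ and $V_d$ for the scalar product, norm, origin, unit sphere and volume. Throughout, $C$ is a closed convex cone which has interior points and contains no line, and $w\in\inn C$ is a fixed unit vector. With the polar cone $C^\circ$ we put
$$ \Omega_C:=\Sd\cap\inn C^\circ.$$
Our terminology is that of Schneider \cite{Sch21}. A nonempty closed convex set $K\subset C$ is {\em $C$-full} if $C\setminus K$ is bounded, {\em $C$-close} if $V_d(C\setminus K)<\infty$, and {\em $C$-asymptotic} if ${\rm dist}(x,K)\to0$ as $\|x\|\to\infty$, $x\in\bd C$. Each of these properties implies the next. For a Borel set $\omega\subset\Omega_C$, let $\tau(K,\omega)$ consist of the points of $\bd K$ having an outer normal in $\omega$. The surface area measure of $K$ is
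$$ S_K(\omega):=\Ha^{d-1}(\tau(K,\omega)),$$
where $\Ha^{d-1}$ is Hausdorff measure. For a $C$-asymptotic set this is a Radon measure on $\Omega_C$, that is, it is finite on compact sets. Its total mass may be infinite.

We denote the Hausdorff distance by $d_H$. The L\'evy--Prokhorov distance $\delta_{LP}(\mu,\nu)$ of finite measures on $\Omega_C$ is the infimum of all $\varepsilon>0$ such that $\mu(\omega)\le\nu(\omega_\varepsilon)+\varepsilon$ and $\nu(\omega)\le\mu(\omega_\varepsilon)+\varepsilon$ for all Borel sets $\omega$; here $\omega_\varepsilon$ is the open $\varepsilon$-neighborhood of $\omega$ in $\Omega_C$. Continuing \cite{Sch18}, Schneider \cite{Sch21} proved the following two results.

\vspace{2mm}

\noindent{\bf Theorem A.} {\em Every finite Borel measure on $\Omega_C$ is the surface area measure of a $C$-close set.}

\vspace{2mm}

\noindent{\bf Theorem B.} {\em If the surface area measures of the $C$-full sets $K,L$ are concentrated on a compact set $\omega\subset\Omega_C$ and have mass at most $b$, then}
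$$ d_H(K,L)\le c(C,\omega,b)\,\delta_{LP}(S_K,S_L)^{1/d}.$$

Sufficient conditions admitting infinite measures were given by Chou and Wang \cite{CW95}, for smooth densities, and by Schneider \cite{Sch24}. Semenov and Zhao \cite{SZ24} used the equivalence with a Dirichlet problem for the Monge--Amp\`ere equation to prove uniqueness among $C$-asymptotic sets, and they solved the existence problem for $d=2$. Existence and continuity in the $L_p$ version of the problem are studied in \cite{AYZ26}.

The results closest to ours were obtained for the Dirichlet problem. We state them in the language of cones, with $\rho(u)$ denoting the Euclidean distance of $u\in\Omega_C$ from the boundary of $\Omega_C$ in $\Sd$. The first assertion is due to Lu and Zeriahi \cite{LZ25} (see also \cite{Le26}), and the second to L\^e \cite{Le26}.

\vspace{2mm}

\noindent{\bf Theorem C.} {\em A measure $\varphi$ on $\Omega_C$ with $\int\rho\,\D\varphi<\infty$ is the surface area measure of a $C$-asymptotic set. If $K,L$ are $C$-asymptotic and $S_K\ge S_L$, then}
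$$ d_H(K,L)^{d-1}\le c(C)\int_{\Omega_C}\rho\,\D(S_K-S_L).$$

Theorem C describes what happens when mass is added. We want to allow mass to be moved as well, so that cancellation in the difference of two measures is taken into account. Let $U$ be either $\Omega_C$ or a bounded open convex subset of a Euclidean space. Let $\T(U)$ be the set of real functions $\psi$ with compact support in $U$ that satisfy $|\psi(x)-\psi(y)|\le\|x-y\|$. For Radon measures $\mu,\nu$ on $U$, we define the Kantorovich--Rubinstein distance and its one-sided version, the {\em excess} of $\mu$ over $\nu$, by
\begin{align*}
\delta_{KR}(\mu,\nu)&:=\sup\left\{\int_U\psi\,\D(\mu-\nu):\psi\in\T(U)\right\},\\
E(\mu,\nu)&:=\sup\left\{\int_U\psi\,\D(\mu-\nu):\psi\in\T(U),\ \psi\ge0\right\}.
\end{align*}
Then $0\le E\le\delta_{KR}\le\infty$. Any transport of $\mu$ to $\nu$, with cost equal to mass times distance, costs at least $\delta_{KR}(\mu,\nu)$. On $\Omega_C$ we also have
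\begin{equation}\label{1.1}
E(\mu,\nu)\le\int\rho\,\D(\mu-\nu)^+,\quad\mbox{with equality if }\mu\ge\nu,
\end{equation}
because $\psi\le\rho$ for $\psi\in\T(\Omega_C)$, and $(\rho-t)^+\in\T(\Omega_C)$ for $t>0$.

Our first theorem says that a finite excess never destroys solvability.

\begin{theorem}\label{T1}
Let $L$ be a $C$-asymptotic set, and let $\varphi$ be a Radon measure on $\Omega_C$ with $\varepsilon:=E(\varphi,S_L)<\infty$. Then there is a unique $C$-asymptotic set $K$ with $S_K=\varphi$. It satisfies
\begin{equation}\label{1.2}
L+c\,\varepsilon^{1/(d-1)}w\subset K,
\end{equation}
where $c$ depends only on $C$ and $w$. If $\varphi$ is finite, then also
\begin{equation}\label{1.3}
V_d(L\setminus K)\le c\,\varepsilon^{1/(d-1)}\varphi(\Omega_C).
\end{equation}
\end{theorem}

Since $S_C=0$, the special case $L=C$ gives Theorem A and the first part of Theorem C. The second part follows from (\ref{1.1}) and (\ref{1.2}), applied in both directions. Theorem \ref{T1} compares $\varphi$ with a known surface area measure; we do not claim an intrinsic description of all such measures.

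The second theorem shows that the problem is well posed on the whole class of $C$-asymptotic sets.

\begin{theorem}\label{T2}
There is a constant $c$, depending only on $C$, such that all $C$-asymptotic sets $K,L$ satisfy
\begin{equation}\label{1.4}
d_H(K,L)\le c\,\delta_{KR}(S_K,S_L)^{1/(d-1)}.
\end{equation}
If $S_K,S_L$ have mass at most $b<\infty$, then
\begin{equation}\label{1.5}
d_H(K,L)\le c\,\bigl[(1+b)\,\delta_{LP}(S_K,S_L)\bigr]^{1/(d-1)}.
\end{equation}
\end{theorem}

Thus Theorem B holds for all the sets provided by Theorem A, without the compact set $\omega$, and with $1/(d-1)$ in place of $1/d$. For every cone, this exponent and the order of growth in $b$ are best possible.

For convex bodies, stability with exponent $1/d$ is due to Hug and Schneider \cite{HS02}. The recent preprint \cite{BMR26} of B\"or\"oczky, Machado and Ramos gives the exponent $1/(d-1)$, for a distance dominated by the Wasserstein distance. The constants in these estimates depend on the inradii and circumradii of the bodies. Theorem B is proved by truncating the sets and using arguments for convex bodies, and the place of truncation depends on $\omega$. We use a different method, which rests on the following maximum principle. Here $\mu_f$ denotes the Monge--Amp\`ere measure of a convex function $f$.

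\begin{theorem}\label{T3}
Let $D\subset\R^n$, $n\ge1$, be a bounded open convex set. Let $f,g$ be continuous convex functions on $\cl D$ with $g\le f$ on $\bd D$. Then
$$ \max_{\cl D}\,(g-f)\le c(n)\bigl[(\diam D)^{n-1}E(\mu_f,\mu_g)\bigr]^{1/n}.$$
\end{theorem}

With $(\diam D)\,|\mu_f-\mu_g|(D)$ in place of $E(\mu_f,\mu_g)$, this is a classical consequence of Aleksandrov's maximum principle; see \cite{JTX26}, where it is improved under density bounds. For zero boundary values and $\mu_f\ge\mu_g$, it is contained in L\^e's uniform version \cite{Le26} of an estimate of Jerison \cite{Jer96}. The new feature is that a signed difference enters only through its action on Lipschitz functions, although the slopes of $f$ and $g$ are not restricted.

Section \ref{sec2} collects the tools. In Section \ref{sec3} we deduce Theorems \ref{T1} and \ref{T2} from Theorem \ref{T3}, and Section \ref{sec4} gives examples. Theorem \ref{T3} is proved in Section \ref{sec5}.

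\section{Preliminaries}\label{sec2}

Let $U\subset\R^n$ be a bounded open convex set. We put $\rho_U(x):={\rm dist}(x,\R^n\setminus U)$. This function has Lipschitz constant $1$ and is concave on $U$. By $\F(U)$ we denote the set of continuous convex functions on $\cl U$ that vanish on $\bd U$. The Monge--Amp\`ere measure of a convex function $f$ on $U$ is the Radon measure $\mu_f(B):=V_n(\partial f(B))$, where $\partial f$ is the subdifferential. For smooth $f$ it has density $\det\nabla^2f$. `Smooth' always means $C^\infty$. We use the following standard facts, for which we refer to \cite{Fig17}; for the last one see also \cite{CY77}.

\begin{itemize}
\item[(F1)] If convex functions $f_k$ converge pointwise on $U$ to a finite function $f$, then $\int\psi\,\D\mu_{f_k}\to\int\psi\,\D\mu_f$ for each continuous $\psi$ with compact support in $U$.
\item[(F2)] $\mu_{f+g}\ge\mu_f+\mu_g$.
\item[(F3)] For each finite Borel measure $\mu$ on $U$ there is a unique $f\in\F(U)$ with $\mu_f=\mu$.
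\item[(F4)] If this measure $\mu$ has a density which is smooth and positive in a neighborhood of $\cl U$, then $f$ is smooth in $U$.
\end{itemize}

With two smooth convex functions $f,g$ on $U$ we associate the matrix field
\begin{equation}\label{2.1}
A:=\int_0^1\cof\bigl(t\nabla^2f+(1-t)\nabla^2g\bigr)\,\D t,
\end{equation}
where $\cof$ denotes the cofactor matrix. It is symmetric and positive semidefinite, and its rows are divergence free. We write
$$ \cL q:=\tr(A\nabla^2q)=\dv(A\nabla q),\qquad [p,q]:=\langle A\nabla p,\nabla q\rangle.$$
Differentiation of the determinant along the segment in (\ref{2.1}) gives
\begin{equation}\label{2.2}
\cL(f-g)=\det\nabla^2f-\det\nabla^2g.
\end{equation}
Integrals without an indicated measure are Lebesgue integrals. If $\sigma$ is concave on $U$ and $\psi\ge0$ is a Lipschitz function with compact support in $U$, then
\begin{equation}\label{2.3}
\int_U[\sigma,\psi]\ge0.
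\end{equation}
Indeed, for smooth $\sigma$ the integral equals $-\int\psi\,\cL\sigma$, and the general case follows by mollifying $\sigma$.

The next estimate is a special case of the Aleksandrov--Jerison principle in \cite{Le26}. We include a short proof.

\begin{lemma}\label{L1}
If $q\in\F(U)$, then
$$ \max|q|^n\le c(n)(\diam U)^{n-1}\int_U\rho_U\,\D\mu_q.$$
\end{lemma}

\begin{proof}
We may assume that $a:=\max|q|=-q(x_0)>0$. Let $k\in\F(U)$ be the function whose graph is a cone with vertex $(x_0,-a)$, and put $\bar q:=\max\{q,k/2-a/4\}$. Then $\bar q=q$ near $\bd U$, and $\bar q=k/2-a/4$ near $x_0$.

For mollifications $q_i,\bar q_i$ of $q,\bar q$ with the same kernel, $\bar q_i-q_i$ is nonnegative and, for large $i$, supported in a fixed compact subset of $U$. Formulas (\ref{2.2}) and (\ref{2.3}), used for this pair, give
$$ \int\rho_U(\det\nabla^2q_i-\det\nabla^2\bar q_i)=\int[\rho_U,\bar q_i-q_i]\ge0.$$
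By (F1), it follows that
$$ \int_U\rho_U\,\D\mu_q\ge\int_U\rho_U\,\D\mu_{\bar q}\ge2^{-n}\rho_U(x_0)V_n(\partial k(x_0)).$$
The convex set $\partial k(x_0)$ contains the ball with center $o$ and radius $a/\diam U$, and a point of norm $a/\rho_U(x_0)$. Its volume is therefore at least a dimensional constant times $a^n(\diam U)^{1-n}/\rho_U(x_0)$.
\end{proof}

We now pass from sets to functions. This correspondence is known; see \cite[Sects.~2, 3]{SZ24}. Let $n:=d-1$, identify $w^\perp$ with $\R^n$, and put
$$ D_C:=\{x\in w^\perp:x-w\in\inn C^\circ\},\qquad \pi(x):=\frac{x-w}{\|x-w\|}.$$
Since $w\in\inn C$, the open convex set $D_C$ is bounded, and $\pi:D_C\to\Omega_C$ is a bi-Lipschitz bijection. The formula
$$ \widehat\varphi(B):=\int_{\pi(B)}|\langle u,w\rangle|\,\varphi(\D u)$$
defines a bijection $\varphi\mapsto\widehat\varphi$ from the Radon measures on $\Omega_C$ to those on $D_C$. For $\psi\in\T(D_C)$, the function $u\mapsto|\langle u,w\rangle|\,\psi(\pi^{-1}(u))$ has compact support in $\Omega_C$. Since $|\psi|\le\diam D_C$, its Lipschitz constant is bounded by a number $c_1$ depending only on $C$ and $w$. Hence
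\begin{equation}\label{2.4}
E(\widehat\varphi_1,\widehat\varphi_2)\le c_1E(\varphi_1,\varphi_2).
\end{equation}
We write $h(K,u):=\sup_{y\in K}\langle y,u\rangle$ for the support function.

\begin{lemma}\label{L2}
The formula $f_K(x):=h(K,x-w)$, $x\in\cl D_C$, defines a bijection $K\mapsto f_K$ from the $C$-asymptotic sets onto $\F(D_C)$. We have $\mu_{f_K}=\widehat{S_K}$ and
\begin{equation}\label{2.5}
K=\{p+sw:p\in w^\perp,\ s\ge f_K^*(p)\},
\end{equation}
where $f^*(p):=\max_{x\in\cl D_C}(\langle p,x\rangle-f(x))$.
\end{lemma}

\begin{proof}
Let $K$ be $C$-asymptotic. Its recession cone contains $\bd C$ and hence equals $C$. Thus $h(K,\cdot)=\infty$ outside $C^\circ$, which gives (\ref{2.5}) and the injectivity. On $C^\circ$ we have $h(K,\cdot)\le0$. Each $u\in\bd C^\circ$ is orthogonal to a ray in $\bd C$, so that $h(K,u)=0$. As support functions are lower semicontinuous, $f_K\in\F(D_C)$.

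Conversely, let $f\in\F(D_C)$. Put $h(t(x-w)):=tf(x)$ for $t\ge0$ and $x\in\cl D_C$, and $h:=\infty$ outside $C^\circ$. This function is sublinear and lower semicontinuous, so it is the support function of a nonempty closed convex set $K\subset C$. Suppose that $y\in C$ has distance at least $\alpha>0$ from $K$. Then some unit vector $u\in C^\circ$ satisfies $h(u)\le\langle y,u\rangle-\alpha\le-\alpha$. The set $\Sd\cap\{h\le-\alpha\}$ is a compact subset of $\Omega_C$. Hence there is a number $a>0$, independent of $y$, with
$$ a\|y\|\le-\langle y,u\rangle\le-h(u)\le\max|f|.$$
The points $y$ in question thus form a bounded set, and $K$ is $C$-asymptotic.

Finally, for $x\in D_C$, the vector $x-w$ is an outer normal of $K$ at $p+f_K^*(p)w$ if and only if $p\in\partial f_K(x)$. Therefore $\partial f_K(B)$ is the orthogonal projection of $\tau(K,\pi(B))$ to $w^\perp$, and the area formula gives $\mu_{f_K}=\widehat{S_K}$.
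\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{sec3}

In this section we use Theorem \ref{T3} for $D=D_C$, in the form
\begin{equation}\label{3.1}
g-f\le c_2E(\mu_f,\mu_g)^{1/n}\quad\mbox{for }f,g\in\F(D),
\end{equation}
where $c_2$ depends only on $C$ and $w$. In particular, $\mu_f\le\mu_g$ implies $g\le f$. Together with Lemma \ref{L2}, this gives the uniqueness.

Let $L$ and $\varphi$ be as in Theorem \ref{T1}. Put $g:=f_L$ and $\mu:=\widehat\varphi$. By (\ref{2.4}), $E(\mu,\mu_g)\le c_1\varepsilon<\infty$. We first show that little of this excess is located near the boundary. For $r>0$, let
$$ e(r):=\sup\left\{\int_D\psi\,\D(\mu-\mu_g):\psi\in\T(D),\ \psi\ge0,\ \psi=0\mbox{ on }\{\rho_D\ge r\}\right\}.$$
This is a nonnegative, nondecreasing function, and we claim that
\begin{equation}\label{3.2}
\lim_{r\to0}e(r)=0.
\end{equation}
Otherwise there is a number $a>0$ with $e(r)>a$ for all $r$. We can then choose successively nonnegative functions $\psi_1,\psi_2,\ldots\in\T(D)$ with $\int\psi_i\,\D(\mu-\mu_g)>a$, each vanishing on the supports of its predecessors. The function $\psi_1+\dots+\psi_k=\max\{\psi_1,\dots,\psi_k\}$ belongs to $\T(D)$. Hence $E(\mu,\mu_g)\ge ka$ for all $k$, a contradiction.

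Let $\nu_r$ be the restriction of $\mu$ to the compact set $\{\rho_D\ge r\}$. By (F3), there is $f_r\in\F(D)$ with $\mu_{f_r}=\nu_r$. Let $0<s<r$; then $f_s\le f_r$. To bound $f_s$ from below, take a nonnegative $\psi\in\T(D)$ and put
$$ \psi':=\min\{\psi,(2r-\rho_D)^+\}.$$
This function belongs to $\T(D)$ and vanishes on $\{\rho_D\ge2r\}$. Since $\psi\le\rho_D$, it agrees with $\psi$ on $\{\rho_D\le r\}$. Using (F2) in the last step, we get
\begin{align*}
\int\psi\,\D\nu_s&\le\int\psi\,\D\nu_r+\int\psi'\,\D\mu\\
&\le\int\psi\,\D\nu_r+\int\psi\,\D\mu_g+e(2r)\le\int\psi\,\D\mu_{f_r+g}+e(2r).
\end{align*}
Thus $E(\mu_{f_s},\mu_{f_r+g})\le e(2r)$, and (\ref{3.1}) yields
\begin{equation}\label{3.3}
f_r+g-c_2e(2r)^{1/n}\le f_s\le0.
\end{equation}
As $s\downarrow0$, the functions $f_s$ therefore decrease to a finite convex function $f$, which satisfies (\ref{3.3}) for every $r$. Since $f_r+g\in\F(D)$, it follows from (\ref{3.2}) that $f$ tends to zero at $\bd D$. So $f\in\F(D)$, and $\mu_f=\mu$ by (F1). By Lemma \ref{L2}, $f=f_K$ for a $C$-asymptotic set $K$ with $S_K=\varphi$.

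Put $t:=c_2(c_1\varepsilon)^{1/n}$. By (\ref{3.1}) we have $g\le f+t$, hence $f^*\le g^*+t$. In view of (\ref{2.5}), this is the inclusion (\ref{1.2}). If $p\notin\partial f(D)$, then the maximum defining $f^*(p)$ is attained on $\bd D$, where $f=g$; so $f^*(p)\le g^*(p)$. For finite $\varphi$ we conclude that
$$ V_d(L\setminus K)=\int_{w^\perp}(f^*-g^*)^+\le t\,\mu_f(D)\le t\,\varphi(\Omega_C).$$
This proves Theorem \ref{T1}.

If $K,L$ are $C$-asymptotic, we apply (\ref{1.2}) in both directions and obtain
\begin{equation}\label{3.4}
d_H(K,L)\le c\max\{E(S_K,S_L),E(S_L,S_K)\}^{1/(d-1)}.
\end{equation}
This implies (\ref{1.4}). Now suppose that both masses are at most $b$, and let $\alpha>\delta_{LP}(S_K,S_L)$. A nonnegative $\psi\in\T(\Omega_C)$ is at most $2$, and the $\alpha$-neighborhood of $\{\psi>t\}$ lies in $\{\psi+\alpha>t\}$. Hence
\begin{align*}
\int\psi\,\D S_K&=\int_0^2S_K(\{\psi>t\})\,\D t\le\int_0^2S_L(\{\psi+\alpha>t\})\,\D t+2\alpha\\
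&\le\int\psi\,\D S_L+(b+2)\alpha.
\end{align*}
By symmetry, both excesses in (\ref{3.4}) are at most $(b+2)\delta_{LP}(S_K,S_L)$, and (\ref{1.5}) follows. \hfill$\Box$

\section{Examples, and optimality of the estimates}\label{sec4}

Let $C$ be arbitrary. For $u\in\Omega_C$ and $t>0$, the set
$$ K_{u,t}:=\{x\in C:\langle x,u\rangle\le-t\}$$
is $C$-full. Its surface area measure is a point mass at $u$ of size $a(u)t^{d-1}$, where $a(u)>0$. We have $d_H(K_{u,t},K_{u,2t})\ge t$, whereas both the Kantorovich--Rubinstein and the L\'evy--Prokhorov distance of the two measures are $O(t^{d-1})$. Letting $t\to0$, we see that the exponent in Theorem \ref{T2} cannot be increased, even under the assumptions of Theorem B with a one-point set $\omega$. The same holds for (\ref{1.2}).

Next, fix distinct $u,v\in\Omega_C$ and choose $t,s$ with $a(u)t^{d-1}=a(v)s^{d-1}=b$. By homogeneity, $d_H(K_{u,t},K_{v,s})$ is a positive constant times $b^{1/(d-1)}$. The L\'evy--Prokhorov distance of the measures is at most $\|u-v\|$. So the order of growth in $b$ in (\ref{1.5}) is optimal.

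For the volume estimate, let $C$ be the positive orthant and
$$ K:=\{x\in C:t^{d-1}x_1+x_2+\dots+x_d\ge t\},\qquad 0<t\le1.$$
Here $S_K$ is a point mass of size of order $1$, whose distance from the boundary of $\Omega_C$ is of order $t^{d-1}$. Thus $E(S_K,S_C)$ is of order $t^{d-1}$, while $V_d(C\setminus K)=t/d!$. For this cone, the exponent in (\ref{1.3}) is therefore optimal even among measures of bounded mass.

Our last example concerns existence. Let $L$ be any $C$-asymptotic set, and let $\varepsilon>0$. By subdividing the layers of a compact exhaustion finely enough, we obtain a locally finite partition of $\Omega_C$ into relatively compact Borel sets $\omega_i$ with
$$ \sum_i S_L(\omega_i)\diam\omega_i\le\varepsilon.$$
Let $\varphi$ arise by concentrating each mass $S_L(\omega_i)$ at one point of $\omega_i$. Then $\delta_{KR}(\varphi,S_L)\le\varepsilon$. By Theorems \ref{T1} and \ref{T2}, the discrete measure $\varphi$ belongs to a $C$-asymptotic set within Hausdorff distance $c\varepsilon^{1/(d-1)}$ of $L$.

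In particular, let $d\ge3$, let $D_C$ be the unit ball, and let $L$ be the solid hyperboloid with $f_L(x)=-(1-\|x\|^2)^{1/2}$. The measure $\mu_{f_L}$ has density $(1-\|x\|^2)^{-(d+1)/2}$, so that $\int\rho\,\D S_L=\infty$. It follows that $\int\rho\,\D\varphi=\infty$. Moreover, $(\varphi-S_L)^+=\varphi$, since the two measures are mutually singular. Thus Theorem C applies neither to $\varphi$ nor to $(\varphi-S_L)^+$.

\section{Proof of Theorem \ref{T3}}\label{sec5}

We begin by showing that it suffices to treat the case where $\bd D$ is smooth and $f,g$ are smooth, with positive definite Hessians, in a neighborhood of $\cl D$.

Let $\tau>0$. Choose an open convex set $D'$ with smooth boundary such that $\{g-f\ge\tau\}\subset D'$ and $\cl D'\subset D$. Let $f_k,g_k$ arise from $f,g$ by mollifying at scale $1/k$ and adding $\|x\|^2/k$. These functions converge uniformly near $\cl D'$, and $g_k\le f_k+\tau$ on $\bd D'$ for large $k$. By (F1), their Monge--Amp\`ere measures are uniformly bounded on $\cl D'$. After extension by zero, $\T(D')$ is a subset of $\T(D)$ which is totally bounded in the maximum norm. Hence the convergence in (F1) is uniform on $\T(D')$. So the upper limit of the excesses $E(\mu_{f_k},\mu_{g_k})$, taken on $D'$, is at most $E(\mu_f,\mu_g)$, taken on $D$. The smooth case, applied to $f_k+\tau$ and $g_k$ on $D'$, now gives the general case as $k\to\infty$ and then $\tau\to0$.

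Replacing $f,g$ by $\lambda f(R\,\cdot),\lambda g(R\,\cdot)$ on $R^{-1}D$ multiplies the excess by $\lambda^nR^{n-1}$. We may therefore assume that $\diam D=1$ and $\max(g-f)=1$. The maximum is attained at an interior point, which we take as the origin; there $\nabla f=\nabla g$. From each of the two functions we subtract its affine tangent function at $o$. This preserves the measures and increases $f-g$ by $1$. Keeping the notation, we now have
\begin{equation}\label{5.1}
0\le g\le f\mbox{ on }\cl D,\qquad f(o)=0,\qquad f-g\ge1\mbox{ on }\bd D.
\end{equation}
We have to prove that $\varepsilon:=E(\mu_f,\mu_g)$ has a positive lower bound depending only on $n$.

Let $A=(a_{ij})$ and $\cL$ be associated with $f,g$ by (\ref{2.1}). The matrix $A$ is smooth and positive definite on $\cl D$. Every Lipschitz function $\psi\ge0$ on $\cl D$ that vanishes on $\bd D$ is the uniform limit of the compactly supported functions $(\psi-t)^+$ as $t\downarrow0$. By (\ref{2.2}), it satisfies
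\begin{equation}\label{5.2}
\int_D\psi\,\cL(f-g)\le\varepsilon\Lip\psi,
\end{equation}
where $\Lip\psi$ is its Lipschitz constant. The choice of $\psi$ depends on the dimension.

\vspace{2mm}

\noindent{\bf The case $n=1$.} Let $D=(-a,b)$ and $r:=\min\{a,b\}$. Let $\psi$ be affine on $[-a,0]$ and on $[0,b]$, with $\psi(0)=r$ and $\psi(-a)=\psi(b)=0$. Then (\ref{5.2}) and (\ref{5.1}) give
$$ \varepsilon\ge\int_D\psi\,(f-g)''=\frac ra(f-g)(-a)+\frac rb(f-g)(b)\ge1.$$

\noindent{\bf The case $n=2$.} Here the test function is the solution of an obstacle problem. Its Lipschitz constant is controlled by the classical maximum principle for the gradient of solutions of planar elliptic equations (cf.\ \cite[Chap.~12]{GT01}).

Put $U:=\{x\in D:f(x)<1/2\}$. By (\ref{5.1}), $\cl U\subset D$. The function
$$ \sigma(x):=\min_{\|\theta\|=1}\bigl(h(\cl U,\theta)-\langle x,\theta\rangle\bigr)$$
is concave on $\R^2$ and has Lipschitz constant $1$. It equals $\rho_U$ on $\cl U$ and is negative elsewhere. Let $\tau>0$. Mollifying with an even kernel, we get a smooth function $\chi$ with $\sigma-\tau\le\chi\le\sigma$ and $\|\nabla\chi\|\le1$.

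The coefficients, the boundary and $\chi$ are smooth, $\cL$ is uniformly elliptic, and $\chi<0$ on $\bd D$. Under these conditions, the existence theorem for the obstacle problem (see \cite[Sect.~1.3]{Fri82}) provides a function $G$, which lies in $W^{2,p}(D)$ for all $p<\infty$ and hence in $C^1(\cl D)$, such that $G=0$ on $\bd D$ and
$$ G\ge\chi,\qquad\cL G\le0,\qquad(G-\chi)\cL G=0\quad\mbox{a.e.\ in }D.$$
By the maximum principle, $G\ge0$. So the compact set $Z:=\{G=\chi\}$ is contained in $\cl U$. In $D\setminus Z$ we have $\cL G=0$, and there $G$ is smooth.

We show that
\begin{equation}\label{5.3}
\|\nabla G\|\le1\quad\mbox{on }\cl D.
\end{equation}
On $Z$ this holds because $\nabla G=\nabla\chi$ there. Let $y\in\bd D$ have outer unit normal $\theta$, and put $\ell(x):=\langle y-x,\theta\rangle$. Then $\ell\ge\max\{0,\chi\}$ on $\cl D$. So $G\le\ell$ holds on $Z\cup\bd D$, and by the maximum principle also in $D\setminus Z$. From $0\le G\le\ell$ and $G=0$ on $\bd D$ we obtain
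\begin{equation}\label{5.4}
\nabla G(y)=-\lambda\theta\quad\mbox{with }0\le\lambda\le1.
\end{equation}
In $D\setminus Z$, we divide the equation $\cL G=0$ by $a_{22}$ and differentiate with respect to $x_1$. For $p:=\partial_1G$ this gives
$$ \partial_1\left(\frac{a_{11}}{a_{22}}\,\partial_1p+\frac{2a_{12}}{a_{22}}\,\partial_2p\right)+\partial_2^2p=0.$$
This is a uniformly elliptic equation with bounded smooth coefficients and no term of order zero. Since $p\le1$ on $Z\cup\bd D$, we have $p\le1$ everywhere. The argument applies in every orthonormal coordinate system, so (\ref{5.3}) follows.

Let $q\in C^2(\cl D)$ satisfy $q\le0$ on $\bd D$. By Green's formula and (\ref{5.4}),
\begin{equation}\label{5.5}
\int_DG\,\cL q-\int_Dq\,\cL G=-\int_{\bd D}q\,\langle A\nabla G,\theta\rangle\,\D\Ha^1\le0.
\end{equation}
First we take $q=1-(f-g)$, which is at least $1/2$ on $Z$. With (\ref{5.2}) and (\ref{5.3}) we get
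$$ \frac12\int_D|\cL G|\le-\int_Dq\,\cL G\le\int_DG\,\cL(f-g)\le\varepsilon.$$
Next, choose the coordinates so that $(r,0)$, with $r>0$, is a point of $\bd U$ nearest to $o$. We take the convex functions $q_k(x):=(x_2^2+1/k)^{1/2}-1$. Since $|x_2|<1$ on $\cl D$, they satisfy $-1\le q_k\le0$ there for large $k$. From $G\ge\rho_U-\tau$ and (\ref{5.5}) it follows that
$$ \int_D(\rho_U-\tau)\,a_{22}\,\partial_2^2q_k\le\int_DG\,\cL q_k\le\int_D|\cL G|\le2\varepsilon.$$
We let $\tau\to0$ and then $k\to\infty$. As a function of $x_2$, the derivative $\partial_2^2q_k$ converges weakly to twice the unit point mass at $0$. Further, $2a_{22}=\partial_1^2(f+g)\ge\partial_1^2f$, and $\rho_U(t,0)=r-t$ for $0\le t\le r$. Therefore,
$$ 2\varepsilon\ge\int_0^r(r-t)\,\partial_1^2f(t,0)\,\D t=f(r,0)=\frac12.$$

\noindent{\bf The case $n\ge3$.} We would like to test with a truncation of $g-f$, but have no bound for its slope. We therefore confine the test function to a sublevel set of $f$ and multiply it by the distance from the boundary of that set. The error caused by this is controlled by an iteration of De Giorgi's type over the levels $2^j$. The use of an auxiliary Monge--Amp\`ere equation in such an iteration is an idea found in Guo, Phong and Tong \cite{GPT23}. The following integration by parts is in the spirit of B{\l}ocki's estimates \cite{Blo93}.

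\begin{lemma}\label{L3}
Let $U\subset D$ be open and convex. Let $q,\zeta$ be smooth functions on $U$ such that $q\le0$ and $z:=\zeta^+$ has compact support in $U$. Then $\psi:=\rho_U(1+e^q)z$ satisfies
$$ \frac12\int_U\rho_Uz^2e^q\,\cL q\le-\int_U\psi\,\cL\zeta.$$
\end{lemma}

\begin{proof}
Put $Q:=e^q$. The right side equals $\int[\psi,z]$, and almost everywhere
$$ [\psi,z]=\rho_U(1+Q)[z,z]+\rho_Uz[Q,z]+\frac12[\rho_U,(1+Q)z^2]-\frac12z^2[\rho_U,Q].$$
By (\ref{2.3}), the third term has a nonnegative integral. The integral of the fourth term is
$$ \frac12\int_U\rho_U\dv(z^2A\nabla Q)=\int_U\rho_Uz[Q,z]+\frac12\int_U\rho_Uz^2Q\bigl([q,q]+\cL q\bigr).$$
Since $1+Q\ge2Q$ and $\nabla Q=Q\nabla q$, we obtain
$$ \int_U[\psi,z]\ge\int_U\rho_UQ\Bigl(2[z,z]+2z[q,z]+\frac12z^2[q,q]\Bigr)+\frac12\int_U\rho_Uz^2Q\,\cL q.$$
The expression in parentheses equals $2\langle A\xi,\xi\rangle\ge0$, where $\xi:=\nabla z+\frac12z\nabla q$.
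\end{proof}

Let $H:=\nabla^2(f+g)$ and $m:=\det H$. The cofactor map is monotone on positive semidefinite matrices, since $\langle(\cof X)\theta,\theta\rangle$ is, for a unit vector $\theta$, the determinant of the quadratic form $X$ on $\theta^\perp$. The matrix $t\nabla^2f+(1-t)\nabla^2g$ is at most $H$ for $t\in[0,1]$, and at least $H/4$ for $t\in[1/4,3/4]$. Hence $4^{-n}\cof H\le A\le\cof H$. With the inequality between the arithmetic and geometric means, this gives
\begin{equation}\label{5.6}
\cL f\le nm,\qquad\cL q\ge4^{-n}m^{(n-1)/n}(\det\nabla^2q)^{1/n}\quad\mbox{for smooth convex }q.
\end{equation}

In the rest of the proof, $b_1,b_2,\dots$ are positive constants depending only on $n$. We put $\gamma:=(n-2)/(2n)$, which is positive, and define, for $j=0,1,2,\dots$,
$$ t_j:=\frac12-\frac14\,2^{-\gamma j},\qquad\zeta_j:=t_j-(f-g)-2^{-j}f,$$
$$ F_j:=\{x\in\cl D:\zeta_j(x)\ge0\},\qquad U_j:=\{x\in D:f(x)<2^j\},\qquad M_j:=\int_{F_j}\rho_{U_j}m.$$
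On $F_j$ we have $f-g\le1/2$ and $f\le2^{j-1}$. By (\ref{5.1}), $F_j$ is thus a compact subset of the open convex set $U_j$. Both sequences of sets increase, and for $j\ge1$,
\begin{equation}\label{5.7}
\zeta_j\ge t_j-t_{j-1}=\frac14(2^\gamma-1)\,2^{-\gamma j}\quad\mbox{on }F_{j-1}.
\end{equation}
Since $\zeta_0\ge1/4-2f$, the set $W:=\{x\in D:f(x)<1/8\}$ lies in $F_0$. Lemma \ref{L1}, applied to $f-1/8\in\F(W)$, shows that
\begin{equation}\label{5.8}
M_0\ge\int_W\rho_W\det\nabla^2f\ge b_1.
\end{equation}

We claim that
\begin{equation}\label{5.9}
M_{j-1}^{(n-1)/n}\le b_2\,2^{2\gamma j}\bigl(2^j\varepsilon+2^{-j}M_j\bigr)\quad\mbox{for }j\ge1.
\end{equation}
Fix $j\ge1$, write $U:=U_j$, and put
$$ N:=\int_{F_{j-1}}\rho_Um\ge M_{j-1}>0.$$
As $F_{j-1}$ is compact, there is a smooth positive function $\eta$ on $\R^n$ with $\eta\ge1$ on $F_{j-1}$ and $\int_U\rho_U\eta m\le2N$. By (F3) and (F4), there is a function $q\in\F(U)$, smooth in $U$, with
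$$ \det\nabla^2q=\frac{\eta m}{N}.$$
Since $\int\rho_U\,\D\mu_q\le2$ and $\diam U\le1$, Lemma \ref{L1} gives $-b_3\le q\le0$. We apply Lemma \ref{L3} with this function $q$ and with $\zeta=\zeta_j$.

The integrand on the left side of that lemma is nonnegative. On $F_{j-1}$ we have $\cL q\ge4^{-n}N^{-1/n}m$, by (\ref{5.6}). Together with (\ref{5.7}), this yields
\begin{equation}\label{5.10}
\frac12\int_U\rho_Uz^2e^q\,\cL q\ge b_4\,2^{-2\gamma j}N^{(n-1)/n}.
\end{equation}

For the right side, note that a differentiable convex function $k$ on $U$ satisfies $\rho_U(x)\|\nabla k(x)\|\le\sup_Uk-k(x)$. On $U$ we have $0\le g\le f\le2^j$ and $-b_3\le q\le0$. Hence
$$ \rho_U\|\nabla\zeta_j\|\le3\cdot2^j,\qquad\rho_U\|\nabla q\|\le b_3.$$
Since $0\le z\le1/2$, it follows that almost everywhere in $U$
$$ \|\nabla\psi\|\le2z+z\rho_U\|\nabla q\|+2\rho_U\|\nabla\zeta_j\|\le b_5\,2^j.$$
Thus $\psi$, extended by zero, has Lipschitz constant at most $b_52^j$ on $\cl D$. Moreover, $\psi\le\rho_U$, and $\psi$ vanishes outside $F_j$. By (\ref{5.2}) and (\ref{5.6}),
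\begin{equation}\label{5.11}
-\int_U\psi\,\cL\zeta_j=\int_U\psi\,\cL(f-g)+2^{-j}\int_U\psi\,\cL f\le b_5\,2^j\varepsilon+n\,2^{-j}M_j.
\end{equation}
Lemma \ref{L3}, (\ref{5.10}) and (\ref{5.11}) prove the claim (\ref{5.9}).

Now put $y_j:=4^{-j}M_j$. Our choice of $\gamma$ means that $2\gamma+1=2(n-1)/n$. So the powers of $2^j$ cancel in (\ref{5.9}), and we get
\begin{equation}\label{5.12}
y_{j-1}\le b_6(\varepsilon+y_j)^{n/(n-1)}\quad\mbox{for }j\ge1.
\end{equation}
Choose $\varepsilon_0\in(0,b_1)$, depending only on $n$, such that $b_6(2\varepsilon_0)^{n/(n-1)}\le\varepsilon_0$. Suppose that $\varepsilon\le\varepsilon_0$. Since $M_j\le\int_Dm<\infty$, we have $y_j\le\varepsilon_0$ for all large $j$. By (\ref{5.12}), the inequality $y_j\le\varepsilon_0$ implies $y_{j-1}\le\varepsilon_0$. Descending to $j=0$, we find that $M_0\le\varepsilon_0<b_1$, which contradicts (\ref{5.8}). Hence $\varepsilon>\varepsilon_0$, and Theorem \ref{T3} is proved. \hfill$\Box$

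\end{document}
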